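\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hyper-K\"ahler metrics, harmonic morphisms\\ and the Ward transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, locally and for any Lie group, the invariant hyper-K\"ahler metrics with coisotropic orbits on the hypercomplex manifolds given by the Ward transform. Over a twistor surface these are all the invariant metrics. Contrary to a statement of Pantilie, in dimension at least eight the generic such manifold has no compatible hyper-K\"ahler metric. We construct twistorial harmonic morphisms from manifolds with holonomy ${\rm Sp}(m)$, and we prove that those to the Euclidean space of sections of $\ol(k)$, with $k\geq4$ even, are linear.
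\end{abstract}

\maketitle

\section*{Introduction}

In twistor terms, the Gibbons--Hawking construction \cite{GH} consists of the following facts:

\quad(1) under an open nondegeneracy condition, a principal $\C$-bundle over an open subset of $\ol(2)$ is the twistor space of a hypercomplex manifold $P$;

\quad(2) $P$ has an invariant hyper-K\"ahler metric;

\quad(3) the projection from $P$ to the Euclidean space of sections of $\ol(2)$ is a harmonic morphism.

\emph{What remains of this when $\ol(2)$ is replaced by another twistor space $Z$, and $\C$ by another Lie group $G$?} The case of $Z=n\ol(2)$ and $G$ abelian is treated in \cite{HKLR,PP}. Pantilie \cite{Pan} extended (1) to all $Z$ and $G$ (see also \cite{Bie-SU2}). He further stated \cite[Theorem 4.2, Corollaries 4.5 and 5.4]{Pan} that (2) and (3) hold whenever $Z$ is a surface whose twistor spheres have normal bundle $\ol(k)$, with $k\geq4$ even. Here the target carries the conformal structure given by the ${\rm SL}(2,\C)$-invariant metric $h_k$ of $U_k=H^0(\ol(k))$. These last statements are false (Example \ref{ex:counter}). Our purpose is to determine what holds in their place, and not only for surfaces. We refer throughout to the arXiv version of \cite{Pan}.

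Briefly, the restriction of an invariant twistor symplectic form to the orbits is a family $B$ of $2$-cocycles on the Lie algebra of $G$, quadratic in the twistor parameter. \emph{If the orbits are coisotropic then $B$ determines $Z$, and the metric is determined by $B$ and one cohomology class on $Z$. Every regular $B$ occurs.} The case $B=0$, with $G$ abelian, is that of \cite{HKLR,PP}.

Several ingredients are known. The affine coadjoint action is due to Souriau \cite{Sou}. Classifying multiplicity-free spaces by an abelian sheaf of Hamiltonian automorphisms is the method of Dazord--Delzant \cite{DD} and Knop \cite{Kno}. Regluing twistor spaces by commuting Hamiltonian flows underlies the generalized Legendre transform \cite{LR,Bie-tq}, and examples with $G$ semisimple come from Nahm's equations \cite{Bie-97}. We know of no earlier classification for general $G$ and $B$.

Section \ref{s:bundles} fixes the setting. Sections \ref{s:inf} and \ref{s:class} give the classification, the main result being Theorem \ref{thm:class}.

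In Section \ref{s:hK} we specialize to surfaces, where coisotropy is automatic. We find exactly which Lie groups occur (Corollary \ref{cor:groups}) and, for abelian groups, exactly which bundles (Corollary \ref{cor:cocycles}). We then show, for $Z$ of any dimension, that the generic Ward transform has no compatible hyper-K\"ahler metric, invariant or not (Theorem \ref{thm:generic}). We do not classify the non-invariant metrics in general, but in the setting of \cite[Corollary 5.4]{Pan} they require reducible holonomy (Proposition \ref{prop:auto}).

In Section \ref{s:hm} we obtain harmonic morphisms from Riemannian manifolds with full holonomy ${\rm Sp}(m)$, whose twistor spaces are built over any real sum of line bundles of degrees at least two (Theorem \ref{thm:exist}). For this, the metric of the target has to vary. Indeed, for $k\geq4$, a twistorial harmonic morphism to $(U_k,h_k)$ from a Riemannian hyper-K\"ahler manifold \emph{of any dimension} is locally the linear projection of a flat factor (Theorem \ref{thm:rigid}).

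\section{Hypercomplex bundles} \label{s:bundles}

All objects are complex analytic, unless they are called real or Riemannian. Twistor spaces come with submersions onto $\CP$, and the maps between them commute with these submersions. On such spaces, \emph{differential forms and $\dif$ are taken along the fibres over $\CP$}. We write $E(m)$ for the tensor product of $E$ and the pull back of $\ol(m)$.

We denote by $H$ the space $\C^2$ with its symplectic form $[\,,]$, and by $\zeta$ the affine coordinate of $\CP=PH$. Let $D_0=\{|\zeta|<2\}$, $D_\infty=\{|\zeta|>1/2\}$ and $D_{0\infty}=D_0\cap D_\infty$. For a function on $D_{0\infty}$, $\Res$ denotes its Laurent coefficient of $\zeta^{-1}$. We shall use that a Stein submanifold has a Stein neighbourhood \cite{Siu}. This applies to any section over one of these three sets.

Let $Z\to\CP$ have a section $t_0$ with positive normal bundle $N$. We regard $Z$ as a germ along $t_0$, and denote by $M$ the manifold of sections near $t_0$ \cite{Kod}. Let $G$ be a connected Lie group, with Lie algebra $\g\neq0$. Let $\Phi:\Pa\to Z$ be a principal $G$-bundle, with a section $t$ of $\Pa\to\CP$ lifting $t_0$. We identify the elements of $\g$ with their fundamental vector fields. The normal bundle $T$ of $t$ fits into an exact sequence
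\begin{equation} \label{e:normal}
0\longrightarrow\ol\otimes\g\longrightarrow T\longrightarrow N\longrightarrow0\;.
\end{equation}

We call $\Pa$ \emph{hypercomplex} if $T=\ol(1)\otimes F$ for a vector space $F$. Then the sections near $t$ form a hypercomplex manifold $P$ of dimension $2n$, where $n=\dim F=\deg N$. The map $\Phi$ induces a submersion $\varphi:P\to M$, whose fibres are the local orbits of $G$ \cite[Theorems 2.4 and 3.4]{Pan}. We have $TP=H\otimes F$, where $F$ now also denotes a vector bundle over $P$. The Obata connection $\nabla$ is torsion free, trivial on $H$, and flat along each distribution $z\otimes F$, $z\in H$.

A \emph{parallel two-form} will mean a parallel section $\omega$ of $\Lambda^2F^*$. It induces a closed $\ol(2)$-valued two-form on $\Pa$ near $t$, also denoted by $\omega$. The compatible hyper-K\"ahler metrics are the products $[\,,]\otimes\omega$ with $\omega$ parallel and nondegenerate, and they correspond in this way to the $\ol(2)$-valued symplectic forms \cite{HKLR}. Given a real structure which covers the antipodal map and preserves $t$ and $\omega$, the real sections near $t$ form a real hyper-K\"ahler manifold, whose signature can be read off at $t$ \cite{HKLR}.

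If $\Pa$ is hypercomplex, let $\g_z\subseteq F$ be the fibre of $\g(-1)\subseteq T(-1)$ at $z\in\CP$. Its annihilator $C_z\subseteq F^*$ is the fibre of $N^*(1)$.

\begin{lem} \label{lem:span}
Let $z$ range over a nonempty open subset of $\CP$. Then the spaces $C_z$ span $F^*$. If $N$ has no summand $\ol(1)$ then the spaces $\g_z$ span $F$.
\end{lem}
\begin{proof}
By analytic continuation, we may let $z$ range over $\CP$. A vector annihilated by all the $C_z$ is a section of $\g(-1)$. A covector annihilating all the $\g_z$ is a section of $N^*(1)$.
\end{proof}

\begin{exm}[the linear model] \label{ex:linear}
Let $N=\ol(k)$, with fibre coordinates $\eta$ and $\tilde\eta=\zeta^{-k}\eta$. Let $T=\ol(1)\otimes\C^k$, with fibre coordinates $x_0,\dots,x_{k-1}$ and $\tilde x=\zeta^{-1}x$. Map $T$ onto $N$ by $\eta=\sum\zeta^ix_i$. The kernel is trivialized by the sections
$$X_j=\partial_j-\zeta\partial_{j-1}\;,\qquad j=1,\dots,k-1\;,$$
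where $\partial_j=\partial/\partial x_j$. Thus $T\to N$ is a principal $\C^{k-1}$-bundle. The functions $s_j=\sum_{i\geq j}\zeta^{i-j}x_i$ and $\tilde s_j=-\sum_{i<j}\zeta^{i-j}x_i$ trivialize it over $D_0$ and $D_\infty$, respectively. Its cocycle is $s_j-\tilde s_j=\zeta^{-j}\eta$. Invariantly, $F=U_{k-1}$, $\g=U_{k-2}$, and $\varphi$ is the projection $U_1\otimes U_{k-1}\to U_k$. Direct sums give a linear model over any positive $N$.
\end{exm}

\section{The infinitesimal classification} \label{s:inf}

Let $T$ be a vector bundle over the sphere with an $\ol(2)$-valued symplectic form $\omega$, and let $\ol\otimes\g\subseteq T$ be a coisotropic subbundle. Its orthogonal $K\subseteq\ol\otimes\g$ is the kernel of the restriction $B$ of $\omega$ to $\g$. Pairing with $\g$ gives an exact sequence
\begin{equation} \label{e:K}
0\longrightarrow K\longrightarrow T\longrightarrow\g^*(2)\longrightarrow0\;.
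\end{equation}
Its class is the connecting map $e:\g^*\to H^1(K(-2))=H^0(K^*)^*$ of the sequence twisted by $\ol(-2)$; the equality is Serre duality. Let $j:\g^*\to H^0(K^*)$ be the restriction. For $\sigma\in H^1(S^2K(-2))=H^0(S^2K^*)^*$, define
$$e_\sigma(\xi)(a)=e(\xi)(a)+\langle\sigma,j(\xi)\,a\rangle\;,\qquad\xi\in\g^*,\ a\in H^0(K^*)\;.$$

\begin{thm} \label{thm:inf}
The bundle $T$ is a sum of copies of $\ol(1)$ if and only if $e$ is injective. Moreover, $\dim H^0(K^*)=\dim\g$, and the polynomial $\sigma\mapsto\det e_\sigma$ is not identically zero.
\end{thm}
\begin{proof}
As $T\cong T^*(2)$, the degrees of the summands of $T$ are symmetric about $1$. Hence they all equal $1$ if and only if $H^0(T(-2))=0$. As $H^0(K(-2))=0$, we have $H^0(T(-2))=\ker e$.

Let $\g_0\subseteq\g$ be the span of the fibres of $K$, and let $W={\rm im}\,j$. Then $\ker j=H^0((\g/K)^*)$ is the annihilator of $\g_0$, and $W\cong\g_0^*$. The form $B$ identifies $\g/K$ with $(\g/K)^*(2)$. So the twist of \eqref{e:K} contains the exact sequence
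$$0\longrightarrow K(-2)\longrightarrow\g(-2)\longrightarrow(\g/K)^*\longrightarrow0\;.$$
Its cohomology sequence shows that $e$ maps $\ker j$ isomorphically onto the kernel of $H^1(K(-2))\to H^1(\g(-2))$. This last map is the transpose of $j$, so its kernel is the annihilator $W^\perp$ of $W$. In particular, $\dim H^0(K^*)=\dim\ker j+\dim W=\dim\g$.

Now $e_\sigma=e$ on $\ker j$. Therefore $e_\sigma$ is invertible if and only if the induced map $\g^*/\ker j\to H^0(K^*)^*/W^\perp$ is invertible. This induced map is a bilinear form on $\g_0^*$. Choose a basis $(v_i)$ of $\g_0$ with $v_i\in K_{z_i}$, for some points $z_i$. Let $\sigma$ be $c$ times the sum of the evaluations at $v_i^2$, where $c\in\C$. The bilinear form is then a fixed one plus $c\sum v_i\otimes v_i$, and this is nondegenerate for $|c|$ large.
\end{proof}

\section{The classification} \label{s:class}

Let $\mathcal{Z}^2(\g)$ be the space of $2$-cocycles of $\g$ with values in $\C$, and let $B\in\mathcal{Z}^2(\g)\otimes H^0(\ol(2))$. For $\nu$ in the total space of $\g^*(2)$, put
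$$B_\nu(X,Y)=B(X,Y)-\nu([X,Y])\;.$$
By the cocycle identity, the vector fields $\nu\mapsto B_\nu(\cdot,Y)$, $Y\in\g$, form an action of $\g$ on the fibres of $\g^*(2)$.

\begin{defn}
We say that $B$ is \emph{regular} if $\rank B_\nu$ is constant near the zero section of $\g^*(2)$.
\end{defn}

Suppose that $B$ is regular, and let $K=\ker B$. Near the zero section the orbits form a foliation. Over $D=D_0$, $D_\infty$ or $D_{0\infty}$, choose a subbundle $S\subseteq\g^*(2)$ complementary to ${\rm im}\,B$. Each such \emph{slice} is transversal to the foliation. Gluing the slices along the leaves gives the germ $Z_B$ of the leaf space along the zero section $t_0$. The normal bundle of $t_0$ in $Z_B$ is $\g^*(2)/{\rm im}\,B=K^*(2)$.

Let $\Aa(D)$ be the space of germs, along $t_0|_D$, of $\ol(2)$-valued functions on $Z_B$ which vanish to second order on $t_0$. Define
$$\Ha_B=\Aa(D_{0\infty})\big/\bigl(\Aa(D_0)+\Aa(D_\infty)\bigr)\;.$$
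This is the first \v{C}ech cohomology group of $\Aa$. The Hessian along $t_0$ gives a map $\Ha_B\to H^1(S^2K(-2))$. It is surjective, as one sees by using quadratic functions on a slice.

\begin{defn}
A \emph{coisotropic bundle} is a triple $(\Pa,t,\omega)$, where $\Pa$ and $t$ are as in Section \ref{s:bundles}, and $\omega$ is a $G$-invariant $\ol(2)$-valued symplectic form for which the orbits are coisotropic. Its \emph{type} is the form $B(X,Y)=\omega(X,Y)|_t$ on $\g$. Isomorphisms are required to be equivariant and to preserve $t$ and $\omega$.
\end{defn}

We do not assume here that $\Pa$ is hypercomplex. The hypercomplex coisotropic bundles are the twistor spaces of the invariant hyper-K\"ahler metrics with coisotropic orbits.

\begin{thm} \label{thm:class}
Let $G$ be any connected Lie group.

{\rm (i)} The type $B$ of a coisotropic bundle over $Z$ is a regular element of $\mathcal{Z}^2(\g)\otimes H^0(\ol(2))$, and $Z$ is canonically isomorphic to $Z_B$.

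{\rm (ii)} For any regular $B$, the isomorphism classes of coisotropic bundles of type $B$ form a nonempty affine space over $\Ha_B$.

{\rm (iii)} After choosing an origin in this affine space, the hypercomplex bundles are those on which a certain nonzero polynomial of the Hessian class in $H^1(S^2K(-2))$ does not vanish.

In particular, every regular $B$ gives $G$-invariant hyper-K\"ahler metrics of dimension $2(\dim\g+\rank K)$, and all those with coisotropic orbits are obtained, locally, in this way.
\end{thm}
\begin{proof}
(i) For $X\in\g$, the form $\iota_X\omega$ is closed. Near $t$, let $\mu_X$ be its primitive vanishing on $t$. This defines a map $\mu$ into $\g^*(2)$. It is a submersion, because the action is free and $\omega$ is nondegenerate. By invariance, $\dif(\omega(X,Y))=\iota_{[Y,X]}\omega$, whence
\begin{equation} \label{e:mu}
\dif\mu_X(Y)=\omega(X,Y)=B_\mu(X,Y)\;.
\end{equation}
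Also by invariance, $\dif\omega(X,Y,V)$ is the cyclic sum of $\omega([X,Y],V)$, for $X,Y,V\in\g$. So $B$ is a cocycle.

By coisotropy, $\ker B_\mu=\g^\perp$, which has constant dimension $\dim Z-1$. As $\mu$ is open, $B$ is regular. By \eqref{e:mu}, $\mu$ maps orbits to leaves. The induced map $Z\to Z_B$ is a submersion between germs of the same dimension, hence an isomorphism.

(ii) We first work over $D=D_0$, $D_\infty$ or $D_{0\infty}$, and identify $Z_B$ with a slice $S$.

\emph{A model.} Let $\kappa$ be the right invariant Maurer--Cartan form of $G$, so that $\dif\kappa(U,V)=[\kappa U,\kappa V]$. On $S\times G$ consider the right invariant form
$$\Omega=B(\kappa\,\cdot\,,\kappa\,\cdot\,)-\dif\langle\nu,\kappa\rangle\;.$$
It is closed because $B$ is a cocycle. At $(\nu,1)$, for $X,Y\in\g$ and $\nu',\nu''$ tangent to the fibre of $S$, we have
\begin{equation} \label{e:model}
\Omega(X,Y)=B_\nu(X,Y)\;,\qquad\Omega(X,\nu')=\nu'(X)\;,\qquad\Omega(\nu',\nu'')=0\;.
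\end{equation}
At $\nu=0$, the slice $S$ pairs perfectly with $K$ and $B$ is nondegenerate on $\g/K$. So $\Omega$ is symplectic for $\nu$ near the zero section. As $\dim\ker B_\nu=\rank S$, the orbits are coisotropic. Thus $S\times G$ is a coisotropic bundle of type $B$ over $D$.

\emph{Flows.} Let $\Pa$ be any coisotropic bundle of type $B$ over $D$. Let $\alpha$ be an $\ol(2)$-valued one-form on $Z_B$ vanishing at the points of $t_0$, and define $V_\alpha$ by $\iota_{V_\alpha}\omega=\Phi^*\alpha$. This vector field is invariant, vanishes on $t$, and lies in $\g^\perp=\ker\dif\mu\subseteq\g$. Its time-one flow $\tau_\alpha$ is therefore a gauge transformation which fixes $t$ and preserves $\mu$. By Cartan's formula,
\begin{equation} \label{e:flow}
\tau_\alpha^*\omega=\omega+\Phi^*\dif\alpha\;.
\end{equation}
For $f,f'\in\Aa(D)$, the Poisson bracket of $\Phi^*f$ and $\Phi^*f'$ vanishes, because $V_{\dif f}$ is tangent to the orbits. Hence $f\mapsto\tau_{\dif f}$ is a homomorphism from $\Aa(D)$ to the automorphism group of $\Pa$.

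\emph{Local uniqueness.} On a Stein neighbourhood of $t|_D$ in $\mu^{-1}(S)$, the submersion $\mu:\mu^{-1}(S)\to S$ has a holomorphic horizontal distribution. Lifting the rays of $S$, starting from $t$, gives a section $s$ of it which extends $t$. By the radial Poincar\'e lemma, $s^*\omega=-\dif\alpha$ for some $\alpha$ vanishing on $t_0$. Replacing $s$ by $\tau_\alpha\circ s$ and using \eqref{e:flow}, we obtain
$$\mu\circ s={\rm Id}_S\;,\qquad s^*\omega=0\;.$$
The pull back of $\omega$ by $(\nu,a)\mapsto s(\nu)a$ is invariant and satisfies \eqref{e:model}. So it equals $\Omega$, and $\Pa$ is isomorphic to the model.

\emph{Automorphisms.} An automorphism $\gamma$ preserves $\mu$, so $\gamma\circ s$ is another section of $\mu^{-1}(S)\to S$ extending $t$. The point $\tau_\alpha(s(\nu))$ depends only on the covector $\alpha(\nu)$. This defines a map from the $\ol(2)$-valued cotangent space of the fibre at $\nu$ to $\mu^{-1}(\nu)$, whose differential at $0$ is an isomorphism. Hence $\gamma\circ s=\tau_\alpha\circ s$ for a unique $\alpha$ vanishing on $t_0$. By equivariance $\gamma=\tau_\alpha$, and by \eqref{e:flow} $\alpha$ is closed. Thus $\alpha=\dif f$ for a unique $f\in\Aa(D)$, and the automorphism group is $\Aa(D)$.

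\emph{Gluing.} By local uniqueness, the models over $D_0$ and $D_\infty$ are isomorphic over $D_{0\infty}$. Gluing them gives a coisotropic bundle $\Pa$ of type $B$. For $f\in\Aa(D_{0\infty})$, let $\Pa_f$ be obtained by composing the gluing map with $\tau_{\dif f}$. By the last two steps, every coisotropic bundle of type $B$ is isomorphic to some $\Pa_f$. Also, $\Pa_f\cong\Pa_{f'}$ if and only if $f-f'\in\Aa(D_0)+\Aa(D_\infty)$.

(iii) Along $t$, the differential $\dif\mu$ gives the sequence \eqref{e:K}. The differential of $\tau_{\dif f}$ along $t$ is the identity plus, up to sign, the composition
$$T\longrightarrow\g^*(2)\longrightarrow K^*(2)\xrightarrow{\ {\rm Hess}f\ }K\longrightarrow T\;.$$
So the class of \eqref{e:K} for $\Pa_f$ is $e_\sigma$, where $\pm\sigma$ is the class of ${\rm Hess}f$. Theorem \ref{thm:inf} completes the proof.
\end{proof}

\section{The Ward transform and the existence of hyper-K\"ahler metrics} \label{s:hK}

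Until Theorem \ref{thm:generic}, we assume that $Z$ is a surface, $N=\ol(k)$ with $k\geq4$ even, and $\dim G=k-1$. This is the setting of \cite[Theorem 4.2]{Pan}. The orbits are hypersurfaces in the fibres, so they are coisotropic for any symplectic form. As $\dim\g$ is odd, any $B$ of corank one at every point of $\CP$ is regular. Thus Theorem \ref{thm:class} describes \emph{all} the invariant compatible hyper-K\"ahler metrics, and their types are precisely these $B$.

\begin{cor} \label{cor:groups}
Let $\Sigma\subseteq\mathcal{Z}^2(\g)$ be the cone of cocycles of corank greater than one. There exists a hypercomplex $G$-bundle, over some surface $Z$, with an invariant hyper-K\"ahler metric if and only if $\Sigma$ has codimension at least two. If $G$ is unimodular then, for any such bundle, $Z$ is the germ of $\ol(k)$.
\end{cor}
\begin{proof}
We need a quadratic map $B:H\to\mathcal{Z}^2(\g)$ such that $B(H\setminus0)$ avoids $\Sigma$. If ${\rm codim}\,\Sigma\geq2$, choose a plane meeting $\Sigma$ only at $0$, with basis $B_1,B_2$, and take $B(z)=z_1^2B_1+z_2^2B_2$. Otherwise $\Sigma$ contains the zero set of a homogeneous polynomial of positive degree. The composition of this polynomial with any $B$ has a zero in $H\setminus0$.

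If $G$ is unimodular, contract $\omega^{k/2}$ with a basis of $\g$. The result descends to a nowhere zero $\ol(k)$-valued one-form on $Z$. Its primitive vanishing on $t_0$ identifies $Z$ with the germ of $\ol(k)$.
\end{proof}

For example, every three-dimensional group occurs, since then $\Sigma=\{0\}$ and $\dim\mathcal{Z}^2(\g)\geq2$. No Heisenberg group of dimension at least five occurs, since its cocycles are the two-forms on the quotient by the centre, and $\Sigma$ is the Pfaffian hypersurface.

Next, let $Z=\ol(k)$ and $G=\C^{k-1}$, as in \cite[Corollary 5.4]{Pan}. A bundle is hypercomplex if and only if the class of \eqref{e:normal}, in $H^1(\ol(-k))\otimes\g$, is invertible \cite[Theorem 2.4]{Pan}. The classes of $\zeta^{-1},\dots,\zeta^{1-k}$ form a basis of $H^1(\ol(-k))$. So, in a suitable basis of $\g$, any hypercomplex bundle has a cocycle
\begin{equation} \label{e:cocycle}
s_j-\tilde s_j=\zeta^{-j}\eta+O(\eta^2)\;,\qquad j=1,\dots,k-1\;.
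\end{equation}
The $k-1$ remainders are arbitrary. A metric leaves room for only one such function.

\begin{cor} \label{cor:cocycles}
The bundle \eqref{e:cocycle} has an invariant compatible hyper-K\"ahler metric if and only if its cocycle is cohomologous to
$$\zeta^{-j}\eta+u(\zeta,\eta)\sum_{i=0}^{k-1}\,\sum_{l=j}^{k-1}\pi^{il}\zeta^{i+l-j}\;,\qquad j=1,\dots,k-1\;,$$
for an invertible skew-symmetric constant matrix $(\pi^{il})$ and a function $u=O(\eta^2)$.
\end{cor}
\begin{proof}
Endow the linear model $T$ with the constant symplectic form whose Poisson tensor is $\pi$. The Hamiltonian vector field of $\eta$ is $\pm\sum\zeta^i\pi^{il}\partial_l$, and its $s_j$-component is, up to this sign, the displayed double sum. So the displayed cocycle is that of $T_f$, with $\partial f/\partial\eta=\pm u$. This proves sufficiency.

Conversely, an invariant symplectic form on $\Pa$ restricts along $t$ to a constant one on $T$, of the same type. By Theorem \ref{thm:class}, $\Pa\cong T_f$ for some $f$. This isomorphism intertwines the two maps $\mu$, whose differentials along $t$ agree. So it covers an automorphism of the germ of $\ol(k)$ which is tangent to the identity along $t_0$. As $H^0(\ol(-mk))=0$ for $m\geq1$, that automorphism is the identity. Finally, comparing the terms linear in $\eta$ shows that the quadratic part of $f$ contributes a coboundary.
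\end{proof}

Invariance is often automatic.

\begin{prop} \label{prop:auto}
Let $Z=\ol(k)$. A compatible hyper-K\"ahler metric on $P$ is invariant in each of the following cases:

{\rm (i)} $G$ is unimodular and the holonomy acts irreducibly on $F$;

{\rm (ii)} $G$ is abelian, and the metric is Riemannian with no flat or four-dimensional local de Rham factor.
\end{prop}
\begin{proof}
The group preserves $\nabla$, so $\g$ acts on the parallel two-forms.

(i) By Schur's lemma, $\Lie_X\omega=c(X)\omega$ for some $c\in\g^*$. The form $\dif\eta$ and a bi-invariant volume form of $G$ give an invariant $\ol(k)$-valued volume form on $\Pa$. Its ratio with $\omega^{k/2}$ is a function defined near $t$, and is therefore constant. Hence $c=0$.

(ii) Write $F=\bigoplus F_i$ and $\omega=\sum\omega_i$, according to the de Rham decomposition. By (i), we may assume that there are at least two factors. The $F_i$ are irreducible and pairwise inequivalent under the holonomy, so $\Lie_X\omega_i=c_i(X)\omega_i$ for some $c_i\in\g^*$. Evaluating $\dif\omega_i=0$ on $\g$ gives $c_i\wedge(\omega_i|_\g)=0$. So, if $c_i\neq0$, the form $\omega_i|_\g$ has rank at most two. On the other hand, by Lemma \ref{lem:span}, there is $z$ with $C_z\not\subseteq F_i^*$. Then the hyperplane $\g_z$ projects onto $F_i$, and $\omega_i|_\g$ has rank $\dim F_i\geq4$ at $z$. Hence $c_i=0$.
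\end{proof}

Some hypothesis is needed here. Let the diagonal torus of ${\rm SL}(k,\C)$ act on $\ol(1)\otimes\C^k$, with quotient map $\eta=x_0\cdots x_{k-1}$, near a section whose components have distinct zeros. Then $P$ is flat, but no constant symplectic form is invariant.

\begin{exm} \label{ex:counter}
For any even $k\geq4$, consider the hypercomplex $\C^{k-1}$-bundle over $\ol(k)$ with cocycle
$$s_2-\tilde s_2=\zeta^{-2}(\eta+\eta^3)\;,\qquad s_j-\tilde s_j=\zeta^{-j}\eta\quad(j\neq2)\;.$$
We claim that \emph{no neighbourhood of $t$ in $P$ has a compatible hyper-K\"ahler metric}.

In the coordinates of Example \ref{ex:linear}, the gluing is $\tilde x=\zeta^{-1}(x-\zeta^{-2}\eta^3X_2)$. We have
$$R=\Res(\zeta^{-2}\eta^3X_2)=3x_0^2x_1\partial_2-x_0^3\partial_1\;.$$
By Proposition \ref{prop:app}, the value $\omega$ at $t$ of a parallel two-form satisfies $\Lie_R\omega=0$. With $\alpha_i=\omega(\partial_i,\cdot)$, this reads
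$$6x_0x_1\,\dif x_0\wedge\alpha_2+3x_0^2\,(\dif x_1\wedge\alpha_2-\dif x_0\wedge\alpha_1)=0\;.$$
Hence $\alpha_2=c\,\dif x_0$ and $\alpha_1=-c\,\dif x_1+c'\dif x_0$, for some constants $c$ and $c'$. As $\alpha_1(\partial_1)=0$, we obtain $c=0$. So $\alpha_2=0$ and $\omega$ is degenerate.
\end{exm}

\begin{rem}
The proof of \cite[Theorem 4.2]{Pan} compares Veronese curves attached to different twistor spheres through a point of $Z$. Each curve is defined by trivializing a vector bundle along its own sphere. Two spheres which meet again need not give the same identification between the fibres at their two common points, so the curves need not agree there.
\end{rem}

Example \ref{ex:counter} shows the typical behaviour. From now on, $Z$ has any dimension. Let $h$ be a section of ${\rm Ad}\,\Pa$, defined near $t_0|_{D_{0\infty}}$, which vanishes to order $p+1$ on $t_0$, where $p\geq2$. Let $\Pa^h$ be obtained by regluing the parts of $\Pa$ over $D_0$ and $D_\infty$ by $\exp h$. It agrees with $\Pa$ to order $p$ along $t$, so it is hypercomplex if $\Pa$ is. In that case the leading term of $h$ is a section $a$, over $D_{0\infty}$, of the bundle with fibres $S^{p+1}C_z\otimes\g_z$. By Cartan's Theorem B, every such section occurs. The residues $R(h)=\Res a$ fill a vector subspace $\mathcal{R}_p\subseteq S^{p+1}F^*\otimes F$.

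\begin{thm} \label{thm:generic}
Let $\Pa$ be any hypercomplex bundle such that $N$ has no summand $\ol(1)$ and $n=\deg N\geq3$. For any $p\geq n^2$ there is a proper algebraic subset of $\mathcal{R}_p$ with the following property. If $R(h)$ lies outside it, then the hypercomplex manifold of $\Pa^h$ has no nonzero parallel two-form. In particular, it has no compatible hyper-K\"ahler metric.
\end{thm}
\begin{proof}
Let $q_p$ be the map of Proposition \ref{prop:app} for $\Pa$. The set of those $R\in\mathcal{R}_p$ for which $q_p+\Lie_R$ is not injective is algebraic, and it has the stated property. If $\Lie_R$ is injective on $\Lambda^2F^*$ then $q_p+c\Lie_R$ is injective for $|c|$ large. So it is enough to find one $R\in\mathcal{R}_p$ with $\Lie_R$ injective.

Consider the triples $(z,\theta,u)$ with $|z|<1/2$, $\theta\in C_z$ and $u\in\g_z$. They form a connected manifold. Let $m\leq n^2$ be the dimension of the span of the corresponding tensors $\theta\otimes u$. For $m$ generic triples $(z_i,\theta_i,u_i)$, the tensors $\theta_i\otimes u_i$ are a basis of this span and the $\theta_i$ are pairwise nonproportional. Extend $\theta_i$ and $u_i$ to sections over $D_0$, and take $a=\sum\theta_i^{p+1}u_i/(\zeta-z_i)$. Its residue is $R=\sum\theta_i^{p+1}u_i$.

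Suppose that $\Lie_R\omega=0$. By Lemma \ref{lem:app} and linearity,
$$\theta\wedge\omega(u,\cdot)=0\qquad\text{for all such triples }(z,\theta,u)\;.$$
If $\rank N\geq2$, this gives $\omega(\g_z,\cdot)=0$, so $\omega=0$ by Lemma \ref{lem:span}. If $\rank N=1$, it shows that $\omega$ vanishes on the hyperplane $\g_z$; that is, $C_z\wedge\omega=0$. As the $C_z$ span $F^*$ and $n\geq3$, again $\omega=0$.
\end{proof}

\section{Harmonic morphisms from hyper-K\"ahler manifolds} \label{s:hm}

We begin with an existence result in Riemannian signature.

\begin{thm} \label{thm:exist}
Let $N=\bigoplus\ol(k_i)$, where all $k_i\geq2$, each odd degree has even multiplicity, and $n=\sum k_i\geq4$. There exists a Riemannian hyper-K\"ahler manifold $P$, of dimension $2n$ and holonomy ${\rm Sp}(n/2)$, whose twistor space is, near a twistor sphere, an abelian principal bundle over $N$. Moreover, $\varphi:P\to M$ is a harmonic morphism for a suitable Riemannian metric on the open set $M$ of real sections of $N$.
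\end{thm}
\begin{proof}
Take the linear model $T$ over $N$, so that $F=\bigoplus U_{k_i-1}$. By the hypothesis on multiplicities, $F$ has an ${\rm SU}(2)$-invariant positive quaternionic Hermitian structure. This gives a real structure on $T$, preserving $\g$, and an ${\rm SL}(2,\C)$-invariant symplectic form $\omega$. The space $C_z$ is spanned by highest weight vectors of positive weights, so it is isotropic. Thus $T$ is a coisotropic bundle, and its metric is positive definite.

Let $p\geq n^2$, and let $f\in\Aa(D_{0\infty})$ be homogeneous of degree $p+2$ on the fibres of $N$. Then $T_f$ agrees with $T$ to first order along $t$, so it gives a hyper-K\"ahler manifold. By Proposition \ref{prop:app}, the values at $t$ of its parallel two-forms lie in $\ker\Lie_{R(f)}$, where $R(f)=\Res V_{\dif f}$.

We claim that this kernel is $\C\omega$, for some $f$. Let $\theta\mapsto\theta^\sharp$ be the isomorphism $F^*\to F$ given by $\omega$, and let $\mathcal{C}$ be the union of the $C_z$ with $|z|<1/2$. Choose $\theta_i\in C_{z_i}$ such that the $\theta_i\otimes\theta_i^\sharp$ are a basis of the span of $\{\theta\otimes\theta^\sharp:\theta\in\mathcal{C}\}$. Extend them to sections over $D_0$, and take $f=\sum\theta_i^{p+2}/(\zeta-z_i)$. Then $R(f)$ is a nonzero multiple of $\sum\theta_i^{p+1}\theta_i^\sharp$. Suppose that $\Lie_{R(f)}\omega'=0$. By Lemma \ref{lem:app}, every nonzero $\theta\in\mathcal{C}$ is an eigenvector of the linear map $\theta\mapsto\omega'(\theta^\sharp,\cdot)$. The set $\mathcal{C}\setminus0$ is connected and spans $F^*$. So this map is scalar, and $\omega'\in\C\omega$.

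The condition $\dim\ker\Lie_{R(f)}\leq1$ is Zariski open in $R(f)$. The real structure of $T$ exchanges $D_0$ and $D_\infty$. It extends to $T_f$ whenever it maps $f$ to $-f$, and these $f$ span all the others over $\C$. Hence we may choose $f$ of this kind with $\ker\Lie_{R(f)}=\C\omega$.

Let $P$ be a small ball of real sections of $T_f$ around $t$. Its metric is positive definite. Its holonomy is irreducible, because a de Rham splitting would give two independent parallel two-forms. By the Berger--Simons classification, an irreducible hyper-K\"ahler metric has holonomy ${\rm Sp}(n/2)$ \cite[Chapters 10 and 14]{Bes}.

The last step is known, compare \cite{Pan-iso}. Let $h$ be the quotient metric on $M$, and let $l=\dim M\geq3$. Let $\varrho$ be the square root of the Gram determinant of a real basis of $\g$; it is a function on $M$. For any function $u$ on $M$,
$$\Delta_P(u\circ\varphi)=\bigl(\varrho^{-1}{\rm div}_h(\varrho\,{\rm grad}_hu)\bigr)\circ\varphi=\bigl(\varrho^{2/(l-2)}\Delta_{\tilde h}u\bigr)\circ\varphi\;,$$
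where $\tilde h=\varrho^{2/(l-2)}h$. So $\varphi:P\to(M,\tilde h)$ is a harmonic morphism.
\end{proof}

In the Gibbons--Hawking case, the metric $\tilde h$ is Euclidean. We now show that this is special to $k=2$. If $Z$ is a surface with $N=\ol(k)$ and $k$ is even, then $TM$ is the tensor product of $U_k$ and a line bundle. So $h_k$ defines a conformal structure $[h_k]$ on $M$. No group action is assumed in the next result.

\begin{thm} \label{thm:rigid}
Let $Z$ be a surface with $N=\ol(k)$, where $k\geq4$ is even. Let $(P,g)$ be hyper-K\"ahler, and let $\varphi:P\to M$ be induced by a map over $\CP$ between the twistor spaces. Suppose that $\varphi$ is horizontally conformal with respect to $[h_k]$, with nowhere zero dilation, and that one of the following holds:

{\rm (a)} $\dim P=2k$;

{\rm (b)} $P$, $M$ and $\varphi$ are real, and $g$ is positive definite.

Then, locally, $M$ is an open subset of $U_k$, and $P$ is the product of the flat space $U_1\otimes U_{k-1}$ and a hyper-K\"ahler manifold. Moreover, $\varphi$ is the projection onto the first factor followed by the linear projection onto $U_k$.
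\end{thm}
\begin{proof}
Put $m=k-1\geq3$, and write $g=[\,,]\otimes\omega$. The differential of $\varphi$ is induced by a morphism $\ol(1)\otimes F\to\ol(k)$ of normal bundles. So there is a local section $\theta(z)$ of $F$, a homogeneous polynomial of degree $m$ in $z\in H$, such that $\dif\varphi(y\otimes u)$ is the polynomial
$$z\longmapsto\vartheta(z)(y\otimes u)=[y,z]\,\omega(\theta(z),u)\;.$$
Here $\theta$ is determined up to a nowhere zero function on $P$.

We have $g(\vartheta(z),\vartheta(w))=\pm[z,w]\,\omega(\theta(z),\theta(w))$. The dual of $h_k$ takes the value $[z,w]^k$ on the evaluations at $z$ and $w$. So, after rescaling $\theta$, horizontal conformality becomes
\begin{equation} \label{e:conf}
\omega(\theta(z),\theta(w))=[z,w]^m\;.
\end{equation}
In particular, the $\theta(z)$ span a symplectic subbundle $F_1$ of rank $k$. Let $F_2=F_1^\perp$.

For $z\neq0$, the kernel of $\vartheta(z)$ is tangent to the fibres of the map from $P$ to the fibre of $Z$ over $z$. Hence the two-form
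$$\dif\vartheta(z)(y\otimes u,y'\otimes u')=[y',z]\,\omega(\nabla_{y\otimes u}\theta(z),u')-[y,z]\,\omega(\nabla_{y'\otimes u'}\theta(z),u)$$
vanishes on $z\otimes F+H\otimes\theta(z)^\perp$. Taking $y=z$ and $u'\in\theta(z)^\perp$, we find that $\nabla_{z\otimes u}\theta(z)$ is a multiple of $\theta(z)$. The factor is holomorphic and homogeneous of degree one in $z\neq0$, hence linear. Therefore
\begin{equation} \label{e:nabla}
\nabla_{y\otimes u}\theta(z)=a(y\otimes u)\,\theta(z)+[y,z]\,\psi(z)u\;,
\end{equation}
where $a$ is a one-form and $\psi(z)\in{\rm End}\,F$ is a homogeneous polynomial of degree $m-1$. Taking instead $u,u'\in\theta(z)^\perp$, we obtain
\begin{equation} \label{e:sym}
\omega(\psi(z)u,u')=\omega(\psi(z)u',u)\;,\qquad u,u'\in\theta(z)^\perp\;.
\end{equation}
Differentiating \eqref{e:conf} along $w\otimes u$ gives
\begin{equation} \label{e:key}
\omega(\psi(z)u,\theta(w))=2a(w\otimes u)\,[z,w]^{m-1}\;.
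\end{equation}

\emph{The form $a$ vanishes on $H\otimes F_1$.} Let $v$ be $\theta(z)$ or a first derivative of the polynomial $\theta$ at $z$. By \eqref{e:conf}, $v\in\theta(z)^\perp$. As $m-1\geq2$, equation \eqref{e:key} gives $\omega(\psi(z)u,v)=0$ for all $u$. Then \eqref{e:sym} shows that $\psi(z)v$ is a multiple of $\theta(z)$. Now \eqref{e:key}, with $u=v$, shows that $a(w\otimes v)$ is a multiple of $[z,w]$; so $a(z\otimes v)=0$. Thus the polynomial $a(z\otimes\theta(w))$ is divisible by $[z,w]^2$. As it is linear in $z$, it is zero.

In case (a) we have $F=F_1$. So $a=0$, then $\psi=0$ by \eqref{e:key}, and $\theta$ is parallel.

\emph{In case {\rm (b)}, $\theta$ is parallel as well.} The spaces $H$ and $F$ have antilinear maps $j$, with $j^2=-1$, which conjugate the symplectic forms. They satisfy $[z,jz]>0$ and $|u|^2=\omega(u,ju)>0$ for nonzero $z$ and $u$. As $\varphi$ is real, we may take $\theta(jz)=j\theta(z)$, and this is compatible with \eqref{e:conf}. Then $a$ is real and $\psi(jz)j=j\psi(z)$.

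Define $\alpha(w)\in F_2$ by $a(w\otimes u)=\omega(u,\alpha(w))$, so that $\alpha(jw)=j\alpha(w)$. Fix $u\in F_2$. By \eqref{e:sym}, the linear form $v\mapsto\omega(\psi(z)v,u)-\omega(\psi(z)u,v)$ on $F_1$ equals $b(z)\,\omega(\theta(z),\cdot)$ for some $b(z)$. The function $b$ is holomorphic on $H\setminus0$ and homogeneous of degree $-1$, so it vanishes. Also, $\psi(z)F_1\subseteq F_2$ by \eqref{e:key}. Using \eqref{e:key} once more, we obtain
\begin{equation} \label{e:alpha}
\psi(z)\theta(w)=-2[z,w]^{m-1}\alpha(w)\;.
\end{equation}

Suppose that, for some $z$ and $w$, the one-form $\omega(\nabla\theta(z),\theta(w))$ is identically zero. Take its exterior derivative on $X,Y\in y\otimes F$. As the curvature vanishes there, we obtain
\begin{equation} \label{e:curv}
\omega(\nabla_X\theta(z),\nabla_Y\theta(w))=\omega(\nabla_Y\theta(z),\nabla_X\theta(w))\;.
\end{equation}
By \eqref{e:nabla} and \eqref{e:key}, this applies to $w=z$. It gives $\omega(\psi(z)u,\psi(z)u')=0$ for all $u,u'$. Taking $u=\theta(w)$ and $u'=\theta(jw)$, we deduce from \eqref{e:alpha} that $|\alpha(w)|^2=0$. Hence $a=0$.

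Now \eqref{e:curv} applies to all $z$ and $w$, and it gives
$$\omega(\psi(z)u,\psi(w)u')=\omega(\psi(z)u',\psi(w)u)\;.$$
For $w=jz$ and $u'=ju$ this is $|\psi(z)u|^2=-|\psi(z)ju|^2$. So $\psi=0$, and $\theta$ is parallel.

\emph{Conclusion.} In both cases, $H\otimes F_1$ is a nondegenerate parallel distribution spanned by parallel vector fields. Locally, it splits off a flat factor $U_1\otimes U_{k-1}$. The forms $\vartheta(z)$ are parallel, so $\vartheta(z)=\dif\eta(z)$, where $\eta$ is the linear projection of this factor onto $U_k$. The maps $\eta$ and $\varphi$ have the same fibres, and $\eta(z)$ is a coordinate on the fibre of $Z$ over $z$. This identifies $Z$ with the germ of $\ol(k)$, and $\varphi$ with $\eta$.
\end{proof}

A harmonic morphism is horizontally weakly conformal (see \cite{LP}). So, in case (b), Theorem \ref{thm:rigid} applies near any regular point of a twistorial harmonic morphism to $(U_k,h_k)$. In case (a), it shows exactly when the conclusion of \cite[Corollary 4.5]{Pan} holds. There, $M$ is endowed with $[h_k]$ and a connection $D$, which is the trivial one for $M\subseteq U_k$.

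\begin{cor}
Let $\Pa$ be a hypercomplex bundle over a surface, with $N=\ol(k)$ and $k\geq4$ even. Let $g$ be any compatible hyper-K\"ahler metric on $P$. Then $\varphi:(P,g)\to(M,[h_k],D)$ is a harmonic morphism if and only if, near $t$, $\Pa$ is the linear model and $g$ is an ${\rm SL}(2,\C)$-invariant flat metric on $U_1\otimes U_{k-1}$.
\end{cor}
\begin{proof}
The linear projection is orthogonal, up to a constant factor, so it is a harmonic morphism.

Conversely, if $\varphi$ is a harmonic morphism then $\omega(\theta(z),\theta(w))=\lambda[z,w]^{k-1}$ for some function $\lambda$. By Lemma \ref{lem:span}, the $\theta(z)$ span $F$, so $\lambda$ is nowhere zero. Thus Theorem \ref{thm:rigid}(a) applies. The group preserves the flat hypercomplex structure and $\eta$. Hence it preserves every $\theta(z)$, and acts by translations.
\end{proof}

\begin{rem}
In Theorem \ref{thm:rigid}, one cannot drop both (a) and (b). On the complex flat space $U_1\otimes(U_{k-1}\oplus\C^2)$, replace $\eta$ by $\eta+qx^2$. Here $q\in H^0(\ol(k-2))$ is nonzero and $x$ is a linear fibre coordinate of $\ol(1)\otimes\C^2$. This adds to $\theta(z)$ a multiple of a fixed vector of $\C^2$. So \eqref{e:conf} still holds, although the map is not linear.
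\end{rem}

\appendix

\section{}

Here we compute the obstruction used in Sections \ref{s:hK} and \ref{s:hm}. Let $t$ be a section with normal bundle $\ol(1)\otimes F$. On Stein neighbourhoods of $t|_{D_0}$ and $t|_{D_\infty}$, choose $F$-valued fibre coordinates $x$ and $\tilde x$, vanishing on $t$, such that
$$\tilde x=\zeta^{-1}\Gamma(\zeta,x)\;,\qquad\Gamma=x+O(|x|^2)\;.$$
We regard $S^{p+1}F^*\otimes F$ as a space of polynomial vector fields on $F$, and $\Lambda^2F^*$ as the space of constant two-forms.

\begin{prop} \label{prop:app}
An $\ol(2)$-valued two-form defined near $t$ is determined by its value $\omega\in\Lambda^2F^*$ along $t$. For each $p\geq2$, there are a subspace $V_{p-1}\subseteq\Lambda^2F^*$ and a linear map $q_p:V_{p-1}\to S^pF^*\otimes\Lambda^2F^*$ with the following properties.

{\rm (i)} Every such value $\omega$ lies in $\ker q_p$.

{\rm (ii)} If $\Gamma=x$ then $V_{p-1}=\Lambda^2F^*$ and $q_p=0$.

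{\rm (iii)} Let $a(\zeta,x)$ be homogeneous of degree $p+1$ in $x$. If $\Gamma$ is replaced by $\Gamma+a+O(|x|^{p+2})$ then $V_{p-1}$ is unchanged and $q_p$ becomes $q_p+\Lie_R$, where $R=\Res a$.
\end{prop}
\begin{proof}
Such a form is a pair $(\omega_0,\omega_\infty)$ with $\omega_0=\zeta^2(\zeta^{-1}\Gamma)^*\omega_\infty$. Let the superscript $(j)$ denote the part whose coefficients have degree $j$ in the fibre coordinates. Then
$$\omega_0^{(j)}-\zeta^{-j}\omega_\infty^{(j)}=Q_j\;,$$
where $Q_j$ is linear in the $\omega_\infty^{(i)}$ with $i<j$, and involves $\Gamma$ only up to order $j+1$.

For $j=0$ we have $Q_0=0$, so $\omega_0^{(0)}=\omega_\infty^{(0)}$ is a constant $\omega$. For $j\geq1$, the first term on the left contains only nonnegative powers of $\zeta$, and the second only powers at most $-j$. So there is at most one solution and, if $j\geq2$, its existence requires $\Res Q_j=0$.

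Let $V_{p-1}$ be the space of those $\omega$ for which the equations with $j\leq p-1$ are solvable, and put $q_p(\omega)=\Res Q_p$. This gives (i) and (ii). The change in (iii) does not affect $Q_j$ for $j<p$, and it adds $\Lie_a\omega$ to $Q_p$.
\end{proof}

\begin{lem} \label{lem:app}
Let $\theta_1,\dots,\theta_m\in F^*$ be nonzero and pairwise nonproportional, and let $u_1,\dots,u_m\in F$. Let $R=\sum\theta_i^{p+1}u_i$, with $p\geq m-1$, and let $\omega\in\Lambda^2F^*$. Then $\Lie_R\omega=0$ if and only if $\theta_i\wedge\omega(u_i,\cdot)=0$ for all $i$.
\end{lem}
\begin{proof}
We have $\Lie_R\omega=\dif\,\iota_R\omega=(p+1)\sum\theta_i^{\,p}\;\theta_i\wedge\omega(u_i,\cdot)$. The polynomials $\theta_i^{\,p}$ are linearly independent, as one sees by restricting them to a generic plane and using the Vandermonde determinant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes}
A.~L.~Besse, \textit{Einstein manifolds}, Springer, Berlin, 1987.

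\bibitem{Bie-97}
R.~Bielawski, Hyperk\"ahler structures and group actions, \textit{J. London Math. Soc.}, {\bf 55} (1997) 400--414.

\bibitem{Bie-tq}
R.~Bielawski, Twistor quotients of hyperk\"ahler manifolds, arXiv:math/0006142.

\bibitem{Bie-SU2}
R.~Bielawski, Manifolds with an $SU(2)$-action on the tangent bundle, \textit{Trans. Amer. Math. Soc.}, {\bf 358} (2006) 3997--4019.

\bibitem{DD}
P.~Dazord, T.~Delzant, Le probl\`eme g\'en\'eral des variables actions-angles, \textit{J. Differential Geom.}, {\bf 26} (1987) 223--251.

\bibitem{GH}
G.~W.~Gibbons, S.~W.~Hawking, Gravitational multi-instantons, \textit{Phys. Lett. B}, {\bf 78} (1978) 430--432.

\bibitem{HKLR}
N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om, M.~Ro\v{c}ek, Hyperk\"ahler metrics and supersymmetry, \textit{Comm. Math. Phys.}, {\bf 108} (1987) 535--589.

\bibitem{Kno}
F.~Knop, Automorphisms of multiplicity free Hamiltonian manifolds, \textit{J. Amer. Math. Soc.}, {\bf 24} (2011) 567--601.

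\bibitem{Kod}
K.~Kodaira, A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds, \textit{Ann. of Math.}, {\bf 75} (1962) 146--162.

\bibitem{LR}
U.~Lindstr\"om, M.~Ro\v{c}ek, New hyperk\"ahler metrics and new supermultiplets, \textit{Comm. Math. Phys.}, {\bf 115} (1988) 21--29.

\bibitem{LP}
E.~Loubeau, R.~Pantilie, Harmonic morphisms between Weyl spaces and twistorial maps, \textit{Comm. Anal. Geom.}, {\bf 14} (2006) 847--881.

\bibitem{Pan-iso}
R.~Pantilie, Isometric actions and harmonic morphisms, \textit{Michigan Math. J.}, {\bf 47} (2000) 453--467.

\bibitem{Pan}
R.~Pantilie, (Pluri)harmonic morphisms and the Penrose--Ward transform, arXiv:1502.06420 (2015).

\bibitem{PP}
H.~Pedersen, Y.~S.~Poon, Hyper-K\"ahler metrics and a generalization of the Bogomolny equations, \textit{Comm. Math. Phys.}, {\bf 117} (1988) 569--580.

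\bibitem{Siu}
Y.~T.~Siu, Every Stein subvariety admits a Stein neighborhood, \textit{Invent. Math.}, {\bf 38} (1976/77) 89--100.

\bibitem{Sou}
J.-M.~Souriau, \textit{Structure des syst\`emes dynamiques}, Dunod, Paris, 1970.

\end{thebibliography}

\end{document}
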